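\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}
\def\E{\mathbb E}\def\PP{\mathbb P}\def\R{\mathbb R}\def\F{\mathbb F}
\def\cW{\mathcal W}\def\cX{\mathcal X}\def\cY{\mathcal Y}\def\cZ{\mathcal Z}
\def\cS{\mathcal S}\def\cJ{\mathcal J}\def\cR{\mathcal R}
\def\bo{\boldsymbol\omega}\def\e{\varepsilon}\def\wh{\widehat}
\def\sz{\mathsf z}\def\sq{\mathsf q}
\allowdisplaybreaks

\begin{document}

\title{\bf Particle systems for mean-field BSDEs with\\ quadratic growth in $Z$ and in its law}
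\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
We study the $N$-particle approximation of a scalar mean-field backward stochastic differential equation (BSDE) whose generator is quadratic both in $Z$ and in the law of $Z$. The data are non-Markovian and need not be small, so the particle system is a fully coupled quadratic BSDE of dimension $N$. First, we prove that uniformly bounded solutions converge. Up to $O(1/N)$, the error is bounded above and below by the error of sampling the generator with independent particles. This settles a problem of Hao, Hu, Tang, and Wen. Second, we give a necessary and sufficient condition, in terms of decoupled scalar equations, for the systems with generators $\theta g$, $0\le\theta\le1$, to have uniformly bounded solutions for all large $N$. Under this condition we also prove uniqueness in each ball for large $N$. Third, we verify the condition for two classes of generators with arbitrary bounded terminal values, and for every deterministic generator with a bounded uniformly continuous terminal value. Finally, we show that well-posedness of the limit equation does not imply the condition.

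\medskip
\noindent{\bf Key words:} Backward stochastic differential equation, mean-field, quadratic growth, propagation of chaos, BMO martingale.

\medskip
\noindent{\bf AMS subject classifications.} 60H10, 60H30, 60K35

\section{Introduction}

Mean-field backward stochastic differential equations (BSDEs, for short) were introduced by Buckdahn, Djehiche, Li, and Peng \cite{BDLP} and Buckdahn, Li, and Peng \cite{BLP} to describe large systems of backward equations. For Lipschitz generators the passage to the limit is well understood. For quadratic generators, which arise from exponential utility and from unbounded controls, the finite system is a multi-dimensional quadratic BSDE, and even its solvability is in doubt. This paper deals with both solvability and convergence.

Let $W$ be a $d$-dimensional Brownian motion and $\eta$ a bounded functional of $W$. The limit equation is
\begin{equation}\label{MF}
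Y_t=\eta+\int_t^Tg(s,Y_s,Z_s,\PP_{Y_s},\PP_{Z_s})\,ds-\int_t^TZ_s\,dW_s ,\qquad 0\le t\le T.
\end{equation}
With independent copies $(W^i,\eta^i,g^i)$ of $(W,\eta,g)$, the particle system is
\begin{equation}\label{PS}
Y^i_t=\eta^i+\int_t^Tg^i\Big(s,Y^i_s,Z^{ii}_s,\frac1N\sum_{j=1}^N\delta_{Y^j_s},\frac1N\sum_{j=1}^N\delta_{Z^{jj}_s}\Big)ds-\sum_{j=1}^N\int_t^TZ^{ij}_s\,dW^j_s .
\end{equation}
We allow $g(t,y,z,\nu,\mu)$ to grow quadratically in the pair $(z,\mu)$. A model case is
\begin{equation}\label{model}
g=\frac a2|z|^2+b\,z\cdot\int z'\mu(dz')+c\int|z'|^2\mu(dz').
\end{equation}

On the one hand, much is known about \eqref{MF}. Building on Kobylanski \cite{Kob}, it was solved under various growth conditions by Hibon, Hu, and Tang \cite{HHT} and by Hao, Hu, Tang, and Wen \cite{HHTW}; see \cite{DNW,Zhang} for later work. In contrast, quadratic systems can fail to have a solution, as Frei and dos Reis \cite{FdR} showed. The available global results need small data \cite{Tev}, a Markovian setting with structure conditions \cite{XZ}, or a diagonal, triangular or otherwise special generator \cite{HT,FHT,FHT2,JZ,Jac}. In \eqref{PS}, each equation is quadratic in the integrands of all particles, and the dimension tends to infinity.

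On the other hand, convergence rates for Lipschitz generators were obtained in \cite{BDLP} and by Lauri\`ere and Tangpi \cite{LT}. Gao, Hu, and Wen \cite{GHW} recently included the law of $Z$, for generators that are Lipschitz in $Z$ and in that law. For quadratic generators, \cite{HHTW} gives a rate when $g$ does not depend on the law of $Z$. The exponent there depends on reverse H\"older constants, and the case with the law of $Z$ is stated as an open problem \cite[Remark 5.6 and Section 7]{HHTW}. The closest work on quadratic interaction is that of Horst, Schmidek, and Zhang \cite{HSZ}. Under a smallness condition independent of $N$, they prove well-posedness and the rate $(\log N)^{-\alpha}$. Their systems include a common noise and off-diagonal quadratic terms, which we do not treat.

Our results require no smallness. Firstly, we determine the rate (Theorem \ref{rate}). If the solutions of \eqref{MF} and \eqref{PS} are bounded uniformly in $N$, their distance $\cR_N$ in $L^p$, for large $p$, satisfies
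$$
C^{-1}\e_N\le\cR_N\le C(\e_N+N^{-1}).
$$
Here $\e_N\to0$ is the time-integrated error made by replacing the laws in $g$ with empirical measures of independent copies of the limit solution. For \eqref{model} this gives the rate $N^{-1/2}$, with no regularity of $\eta$. For $\cW_2$-Lipschitz generators, $\e_N$ can tend to zero arbitrarily slowly (Example \ref{slow}).

Secondly, we characterize solvability (Theorem \ref{crit}). The systems \eqref{PS} with generators $\theta g$, $0\le\theta\le1$, have uniformly bounded solutions for all large $N$ if and only if certain decoupled scalar equations, restarted from almost every configuration of the particles, have solutions of uniformly bounded energy. For large $N$, the solution is then unique in any given ball.

Thirdly, we verify this criterion in three cases (Theorem \ref{main}). Two of them allow every bounded measurable $\eta$. They include \eqref{model} for all $c$, when $b=0$ or when $a\ge0$ and $a+2b>0$. The third covers \emph{every} deterministic quadratic generator, provided $\eta$ is uniformly continuous. Finally, Example \ref{rare} shows that the restarts cannot be omitted.

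The proofs rest on two observations. The part of $g$ that is quadratic in the law alone is the same for all particles. It produces a single martingale, whose energy is shared among $N$ Brownian motions, so it hardly affects the diagonal $(Z^{ii})$. The remaining interaction is linear in the error, with coefficients that involve only one of the two solutions being compared. These coefficients need not be small in BMO on short time intervals, as the usual slicing arguments require \cite{DT,HR}. However, their average over independent particles is small with overwhelming probability, and this suffices.

Section \ref{S2} contains the assumptions and some general lemmas. Section \ref{S3} solves the decoupled equations, and Section \ref{S4} proves the comparison estimate. The results on \eqref{PS} are in Section \ref{S5}, and Section \ref{S6} lists what remains open.

\section{Preliminaries}\label{S2}

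Let $\Omega$ be the space of continuous $\R^d$-valued paths on $[0,T]$ starting at $0$, with the Wiener measure. The particle system lives on $\Omega^N$. We write $\F^i$ for the augmented filtration of $W^i$, and $\E_t$ for conditional expectation in the augmented filtration of $(W^1,\dots,W^N)$. The Wasserstein distances are denoted by $\cW_q$, and $|\mu|=\cW_2(\mu,\delta_0)$.

\begin{assumption}\label{A1}
The terminal value $\eta$ is Borel, and $g:[0,T]\times\Omega\times\R\times\R^d\times\mathcal P_2(\R)\times\mathcal P_2(\R^d)\to\R$ is Borel and progressively measurable. Put $g_0(t,\omega)=g(t,\omega,0,0,\delta_0,\delta_0)$. There is $K\ge1$ such that the following hold for all values of the arguments.
\begin{enumerate}[\rm(i)]
\item $|\eta|+\int_0^T|g_0|\,dt\le K$.
\item We have
\begin{align*}
|g(t,\omega,y,z,\nu,\mu)&-g(t,\omega,y',z',\nu',\mu')|\le K\big(|y-y'|+\cW_2(\nu,\nu')\big)\\
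&+K\big(1+|z|+|z'|+|\mu|+|\mu'|\big)\big(|z-z'|+\cW_2(\mu,\mu')\big).
\end{align*}
\item There is a deterministic Borel function $h(t,\mu)$ with $h(t,\delta_0)=0$ and
$$|h(t,\mu)-h(t,\mu')|\le K(1+|\mu|+|\mu'|)\cW_2(\mu,\mu'),$$
such that $f:=g-g_0-h$ satisfies $|f(t,\omega,0,0,\delta_0,\mu)|\le K(1+|\mu|)$.
\end{enumerate}
\end{assumption}

\begin{remark}
Condition (iii) follows from (ii) if $g$ does not depend on $\omega$. It also holds, with $h=0$, if $g$ is Lipschitz in $\mu$ at $z=0$. Thus it allows cross terms such as $\beta_t(\omega)\cdot z\,|\mu|$ with $\beta$ bounded.
\end{remark}

A \emph{population} is a family of $N$ pairs $(\eta^i,g^i)$ satisfying Assumption \ref{A1} with the same $K$ and $h$. The pairs live on independent filtered spaces, each generated by a Brownian motion $W^i$ and an independent initial $\sigma$-field. The time interval may be $[t_0,T]$, and we write $t_0=0$ in proofs. Besides the independent copies in \eqref{PS}, the main example is the \emph{shifted population} at $(t,\bo)\in[0,T)\times\Omega^N$. It is obtained by fixing the path of particle $i$ on $[0,t]$ to be $\omega^i$. For each $t$ and almost every $\bo$, the shift of a solution solves the shifted equation, and the norm $\|\cdot\|$ defined below does not increase.

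For an interval $I$, which is omitted when it is $[0,T]$, set
$$
\|X\|_{S^p(I)}=\Big\|\sup_I|X|\Big\|_p,\qquad \|X\|_{H^p(I)}=\Big\|\Big(\int_I|X|^2ds\Big)^{1/2}\Big\|_p,
$$
$$
\|X\|_*=\sup_t\Big\|\E_t\int_t^T|X|\,ds\Big\|_\infty,\qquad \|X\|_\cZ=\big\||X|^2\big\|_*^{1/2}.
$$
Let $\cX$ be the Banach space of families $u=(Y^i,Z^i)_{i\le N}$, where $Y^i$ is continuous and adapted and $Z^i=(Z^{ij})_{j\le N}$ is progressive, with norm
$$\|u\|=\max_i\big(\|Y^i\|_{S^\infty}\vee\|Z^i\|_\cZ\big).$$
All solutions are understood to belong to $\cX$, with $N=1$ for \eqref{MF}. Let $\cY$ be the Banach space of progressive families $\phi=(\phi^i)$ with norm $\|\phi\|_*=\max_i\|\phi^i\|_*$. For $\phi\in\cY$, let $\cS\phi\in\cX$ solve
$$Y^i_t=\eta^i+\int_t^T\phi^i\,ds-\sum_j\int_t^TZ^{ij}\,dW^j .$$
It\^o's formula gives $\|\cS\phi-\cS\phi'\|\le2\|\phi-\phi'\|_*$. Write $G^i(u)$ for the $ds$-integrand in \eqref{PS}. The particle system with generator $\theta g$ is then $u=\cS(\theta G(u))$.

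For a family $X=(X^i)$ and $p\ge2$, put
$$
\wh X=\Big(\frac1N\sum_i|X^i|^2\Big)^{1/2},\qquad [X]_{B}=\Big(\frac1N\sum_i\|X^i\|_B^p\Big)^{1/p},\qquad B=L^p,\ S^p(I),\ H^p(I).
$$
For a matrix $(Z^{ij})$, both symbols refer to the \emph{diagonal} $(Z^{ii})$. Jensen's inequality gives $\|\wh X\|_B\le[X]_B$.

We use the following facts. Their constants do not depend on the dimension of the Brownian motion.
\begin{enumerate}[\rm(F1)]
\item Energy inequality \cite{Kaz}: $\E_t(\int_t^T|X|ds)^k\le k!\,\|X\|_*^k$ for integers $k\ge1$.
\item Fefferman-type inequality \cite[Section 1]{DT}: $\|\int_I|\Gamma||X|ds\|_p\le C_p\|\Gamma\|_\cZ\|X\|_{H^p(I)}$.
\item Reverse H\"older inequality \cite[Theorem 3.1]{Kaz}: if $\|\Gamma\|_\cZ\le M$, the stochastic exponential $D$ of $\int\Gamma dW$ is a martingale, and $\E_t(D_T/D_t)^r\le C$ for some $r>1$ and $C$ depending only on $M$.
\item If $|Y|\le M$ and $(Y,Z)$ solves a scalar BSDE whose generator is bounded by $\phi+\gamma|Z|^2$, then $\E_t\int_t^T|Z|^2ds\le C(M,\gamma)(1+\E_t\int_t^T\phi\,ds)$. This is It\^o's formula for $e^{2\gamma|y|}-2\gamma|y|$.
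\item If $\max_i\|\beta^i\|_\cZ\le M$ and $\delta>0$, then $[0,T]$ splits into at most $C(M,p,\delta,T)$ deterministic intervals $I$ with $|I|\le\delta$ and $[\beta]_{H^p(I)}\le\delta$. Indeed, $I\mapsto[\beta]^p_{H^p(I)}$ is continuous and superadditive, and it is bounded by (F1).
\end{enumerate}
Constants $C$ may change from line to line, but never depend on $N$, $\theta$ or the shift.

\begin{lemma}\label{dec}
Let $u=(Y,Z)$ and $u'=(Y',Z')$ have norm at most $M$, and put $(P,Q)=u-u'$. Then
$$G^i(u)-G^i(u')=\Gamma^i\cdot Q^{ii}+c+R^i,$$
where $c$ does not depend on $i$, $\|\Gamma^i\|_\cZ\le C$, and
\begin{equation}\label{decb}
|c|\le K(1+\wh Z+\wh{Z'})\,\wh Q,\qquad
|R^i|\le C(|P^i|+\wh P)+C(1+|Z'^{ii}|+\wh{Z'})\,\wh Q .
\end{equation}
Here $C=C(K,M,T)$. In particular, $G:\cX\to\cY$ is Lipschitz on balls, uniformly in $N$.
\end{lemma}

\begin{proof}
Put $w=\cW_2(\mu,\mu')$ and $b=1+|y|+|\nu|+|z|+|\mu'|$. We claim that
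\begin{equation}\label{onesided}
|f(t,y,z,\nu,\mu)-f(t,y,z,\nu,\mu')|\le C\,b\,w .
\end{equation}
If $w\le b$, then $|\mu|\le2b$, and the claim follows from the Lipschitz bounds on $g$ and $h$. If $w>b$, then $|\mu|\vee|\mu'|\le2w$. We then bound each term separately, using
$$|f(t,y,z,\nu,\mu)|\le K(1+|y|+|\nu|+|\mu|)+K(1+|z|+2|\mu|)|z| .$$

Now pass from $G^i(u)$ to $G^i(u')$ by changing first $z$, then $(y,\nu)$, and then $\mu$. The first change is $\Gamma^i\cdot Q^{ii}$, with $|\Gamma^i|\le K(1+|Z^{ii}|+|Z'^{ii}|+2\wh Z)$. The second is at most $K(|P^i|+\wh P)$. In the third, let $c$ be the increment of $h$, and apply \eqref{onesided} with $w\le\wh Q$. The last assertion follows from the Cauchy--Schwarz inequality.
\end{proof}

It is essential that $Z$ does not appear in the coefficient of $\wh Q$ in the bound for $R^i$. The next lemma is of a known type \cite{BC,DT}. We prove it because we need the same exponent on both sides.

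\begin{lemma}\label{scalar}
For $M\ge1$ there is $p_0(M)\ge2$ with the following property. Let $p\ge p_0(M)$, and let $(P,Q)\in S^p\times H^p$ satisfy
$$-dP=(aP+\Gamma\cdot Q+R)\,ds-Q\,dW\quad\text{on } I=[t_1,t_2],$$
with $|a|\le M$ and $\|\Gamma\|_\cZ\le M$. Then
$$\|P\|_{S^p(I)}+\|Q\|_{H^p(I)}\le C(M,p,T)\,\|A\|_p,\qquad A=|P_{t_2}|+\int_I|R|\,ds .$$
\end{lemma}

\begin{proof}
Multiplication by $\exp\int a\,ds$ reduces the claim to $a=0$. Let $r'$ be conjugate to the exponent in (F3), and take $p_0=2r'$. Girsanov's theorem and (F3) give $|P_s|\le C(\E_sA^{r'})^{1/r'}$. Doob's inequality then bounds $P$. By It\^o's formula,
$$\int_I|Q|^2ds\le|P_{t_2}|^2+2\sup_I|P|\int_I(|\Gamma||Q|+|R|)\,ds+2\Big|\int_IPQ\,dW\Big| .$$
Take $L^{p/2}$ norms, and use (F2) and the Burkholder--Davis--Gundy inequality. This gives $\|Q\|^2_{H^p(I)}\le C\|A\|_p(\|A\|_p+\|Q\|_{H^p(I)})$.
\end{proof}

Solutions will be constructed by a local form of the method of continuation (compare \cite{HP}).

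\begin{lemma}\label{cont}
Let $u_0=\cS(\theta G(u_0))$, let $B$ be the closed ball of radius $r$ about $u_0$, and let $L\ge2$. Suppose that $\|G(u_0)\|_*\le L$ and that $G$ is $L$-Lipschitz on $B$. Suppose also that, for all $u,u'\in B$ and $\lambda\in[0,1]$,
\begin{equation}\label{stab}
u=\cS(\lambda G(u)+\phi),\quad u'=\cS(\lambda G(u')+\phi')\quad\Longrightarrow\quad\|u-u'\|\le L\|\phi-\phi'\|_* .
\end{equation}
Then there is $\tau=\tau(L,r)>0$ such that $u=\cS(\theta'G(u))$ has a solution in $B$ for every $\theta'\in[0,1]$ with $|\theta'-\theta|\le\tau$.
\end{lemma}

\begin{proof}
Call $(\lambda,\varrho)$ good if, whenever $\|\phi\|_*\le\varrho$, the equation
$$u=\cS\big(\lambda G(u)+(\theta-\lambda)G(u_0)+\phi\big)$$
has a solution $u_\phi\in B$. By \eqref{stab}, this solution is unique, is $L$-Lipschitz in $\phi$, and equals $u_0$ when $\phi=0$. The pair $(0,r/L)$ is good.

Suppose that $(\lambda,\varrho)$ is good, $0\le\sigma\le1/(2L^2)$, $\lambda+\sigma\le1$ and $\|\phi\|_*\le\varrho/2$. The map $\psi\mapsto\phi+\sigma(G(u_\psi)-G(u_0))$ is a contraction of $\{\|\psi\|_*\le\varrho\}$ into itself. Its fixed point shows that $(\lambda+\sigma,\varrho/2)$ is good. Hence $(\lambda,\varrho_*)$ is good for all $\lambda\in[0,1]$, where $\varrho_*=2^{-\lceil2L^2\rceil}r/L$. Take $\lambda=\theta'$, $\phi=(\theta'-\theta)G(u_0)$ and $\tau=\varrho_*/L$.
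\end{proof}

The proof applies to any map $G$, and also in closed subspaces of $\cX$ and $\cY$ respected by $\cS$ and $G$.

\section{Existence and Uniqueness for Decoupled Systems}\label{S3}

Call $u\in\cX$ \emph{decoupled} if $Z^{ij}=0$ for $j\ne i$ and $(Y^i,Z^{ii})$ is $\F^i$-adapted. For such $u$, let $(\nu'_s,\mu'_s)$ be the empirical measures of an independent copy of $(Y^j_s)_j$ and $(Z^{jj}_s)_j$. Let $\E'$ be expectation over that copy, and put
$$\bar G^i(u)_s=\E'\big[g^i(s,Y^i_s,Z^{ii}_s,\nu'_s,\mu'_s)\big].$$
We call $u=\cS(\theta\bar G(u))$, with $u$ decoupled, the \emph{Hartree system}. It consists of $N$ scalar equations that interact only through laws. Equation \eqref{MF} with generator $\theta g$ has the same form, with $N=1$ and $(\nu'_s,\mu'_s)=(\PP_{Y_s},\PP_{Z_s})$. In both cases we define the \emph{energy} by
$$\cJ(u)=\int\sz_s^2\,ds,\qquad \sz_s^2=\E\,\wh Z_s^{\,2}=\E'|\mu'_s|^2 .$$

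\subsection{Local solution}

\begin{proposition}\label{local}
For any population and $\theta\in[0,1]$, the following hold for the Hartree system and for \eqref{MF}.
\begin{enumerate}[\rm(i)]
\item There is at most one solution.
\item A solution with energy at most $J$ has norm at most a constant $M(J,K,T)$.
\item If there is a solution of norm at most $M$ for the parameter $\theta$, there is one of norm at most $M+1$ for every $\theta'\in[0,1]$ with $|\theta'-\theta|\le\tau(M,K,T)$.
\end{enumerate}
In particular, if the energies of all solutions for all $\theta\in[0,1]$ have a common bound, then a solution exists for every $\theta$.
\end{proposition}

\begin{proof}
We prove \eqref{stab} for $\bar G$ on any ball of decoupled elements. Let $(P,Q)=u-u'$, and let $\mathsf p_s=\|\wh P_s\|_2$ and $\sq_s=\|\wh Q_s\|_2$. These are deterministic. By Assumption \ref{A1}(ii) and the Cauchy--Schwarz inequality for $\E'$,
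$$\bar G^i(u)-\bar G^i(u')=\Gamma^i\cdot Q^{ii}+R^i,\qquad|\Gamma^i|\le\beta^i,\qquad|R^i|\le K(|P^i|+\mathsf p)+\beta^i\sq,$$
where $\beta^i=2K(1+|Z^{ii}|+|Z'^{ii}|+\sz+\sz')$ has bounded $\cZ$-norm. Thus $\bar G$ is Lipschitz on balls. On $I=[t_1,t_2]$, Lemma \ref{scalar} gives, for $p$ large,
$$[P]_{S^p(I)}+[Q]_{H^p(I)}\le C\big([P_{t_2}]_{L^p}+|I|\,[P]_{S^p(I)}+[\beta]_{H^p(I)}[Q]_{H^p(I)}+\|\phi-\phi'\|_*\big).$$
Use the partition (F5) with small $\delta$, absorb the middle terms, and iterate backward. We obtain
$$\sup_s\mathsf p_s+\|\sq\|_{L^2(ds)}\le C\|\phi-\phi'\|_* .$$
Now apply Lemma \ref{scalar} to each $P^i$, conditionally on the past at time $t$, and use (F1). This gives $\|u-u'\|\le C\|\phi-\phi'\|_*$. Hence (i) holds, and Lemma \ref{cont} gives (iii).

For (ii), write $\theta\bar G^i(u)=\Gamma^i\cdot Z^{ii}+R^i$, with $\|\Gamma^i\|_\cZ<\infty$ and
$$|R^i_s|\le|g^i_0|+C\big(1+\max_j\|Y^j_s\|_\infty+\sz_s^2\big).$$
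Girsanov's theorem and Gronwall's lemma give $\|Y^i\|_{S^\infty}\le C(1+J)$. Then (F4) bounds $\|Z^i\|_\cZ$. The final assertion follows from (ii) and (iii), starting at $\theta=0$.
\end{proof}

\subsection{Global solution}

Recall that $f=g-g_0-h$.

\begin{assumption}\label{A2}
One of the following holds.
\begin{enumerate}[\rm(a)]
\item $|f|\le K$ at $z=0$, and $|f|\le K(1+|z|^2+|\mu|^{1+\alpha})$ for some $\alpha\in[0,1)$.
\item $|f|\le K$ at $z=0$, and there are Borel functions $m(\mu)\in[0,K(1+|\mu|)]$ and $\gamma(z,\mu)$ such that
$$|f|\le K(1+|z|^2+m(\mu)^2),\qquad\int\gamma(z,\mu)\,\mu(dz)\ge K^{-1}m(\mu)^2-K,$$
and either $f\ge\gamma$ everywhere or $-f\ge\gamma$ everywhere.
\item $g$ does not depend on $\omega$, and $\eta$ is uniformly continuous for the supremum norm.
\end{enumerate}
\end{assumption}

\begin{remark}
The function $h$ is unrestricted in all three cases. Case (a) contains the additive generators $g_1(t,\omega,z)+h(t,\mu)$. For these, the limit equation is solved in \cite[Proposition 3.11]{HHTW} by subtracting $\int h\,ds$, a device that we also use. Case (b) contains \eqref{model} when $a\ge0$ and $a+2b>0$, with $m(\mu)=|\int z\,d\mu|$ and $\gamma=f$. Case (c) contains \eqref{model} for all $a,b,c$.
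\end{remark}

\begin{proposition}\label{global}
Under Assumptions \ref{A1} and \ref{A2}, there are $J$ and $N_1$ such that, for $N\ge N_1$ and $\theta\in[0,1]$, the Hartree system of every shifted population has a solution with energy at most $J$.
\end{proposition}

\begin{proof}
By Proposition \ref{local}, it suffices to bound the energy $\cJ$ of an arbitrary solution.

\emph{Cases {\rm(a)} and {\rm(b)}.} The process $\tilde Y^i_s=Y^i_s-\theta\int_s^T\E'h(r,\mu'_r)\,dr$ has the same martingale part as $Y^i$, and its generator is $\theta(g_0^i+\E'f^i)$. Since $|f|\le K$ at $z=0$, Girsanov's theorem gives $|\tilde Y^i|\le K(1+T)$. In case (a), (F4) yields $\cJ\le C(1+\cJ^{(1+\alpha)/2})$, which bounds $\cJ$. In case (b), it yields
\begin{equation}\label{Jm}
\cJ\le C+C\theta\int\E'm(\mu'_s)^2\,ds .
\end{equation}
Assume $f\ge\gamma$; the other sign is symmetric. Let $\mu_s$ be the empirical measure of $(Z^{jj}_s)_j$. Let $(\nu_s^{(i)},\mu_s^{(i)})$ be the empirical measures in which only particle $i$ is replaced by an independent copy. Then
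$$\E\E'f^i(s,Y^i,Z^{ii},\nu',\mu')=\E f^i(s,Y^i,Z^{ii},\nu^{(i)},\mu^{(i)}).$$
We have $\E\cW_2(\mu^{(i)},\mu)^2\le4N^{-1}\E|Z^{ii}|^2$. So replacing $\mu^{(i)}$ by $\mu$ costs at most $CN^{-1/2}(1+\cJ)$, after averaging over $i$ and integrating in time. Take expectations in the equation for $\tilde Y^i$, average over $i$, and use $f\ge\gamma$. This gives
$$C\ge\theta K^{-1}\int\E\, m(\mu_s)^2\,ds-CN^{-1/2}(1+\cJ).$$
Together with \eqref{Jm}, this bounds $\cJ$ for large $N$.

\emph{Case {\rm(c)}.} Here $Y^i$ solves a scalar BSDE with the deterministic generator $\bar g(s,y,z)=\theta\E'g(s,y,z,\nu'_s,\mu'_s)$. Following an idea of Briand and Elie \cite{BE}, choose for $\epsilon>0$ a bounded $L$-Lipschitz $\eta_\epsilon$ with $|\eta-\eta_\epsilon|\le\epsilon$. Its shifts are also $L$-Lipschitz.

The BSDE with generator $\bar g$ and the shifted terminal value $\eta_\epsilon$ has a bounded solution $(Y^{\epsilon,i},Z^{\epsilon,i})$ with
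$$|Z^{\epsilon,i}|\le L':=\sqrt d\,Le^{KT}.$$
For deterministic generators that are bounded at the origin, $K$-Lipschitz in $y$, and locally Lipschitz in $z$ uniformly in time, this is \cite[Theorem 2.2]{CN}. Apply that result to $\bar g\,\mathbf 1_{\{\sz_s+|g_0(s)|\le k\}}$ and let $k\to\infty$. The solutions converge because, on $\{|z|\le L'\}$, the Lipschitz constant of $\bar g$ is deterministic and square integrable in time.

Girsanov's theorem gives $|Y^i-Y^{\epsilon,i}|\le\epsilon e^{KT}$. It\^o's formula for the square of this difference and Young's inequality then give
$$\E\int|Z^{ii}-Z^{\epsilon,i}|^2ds\le C\epsilon^2\Big(1+L'^2+\E\int|Z^{ii}|^2ds+\cJ\Big),$$
with $C=C(K,T)$. Averaging over $i$, we get $\cJ\le2TL'^2+2C\epsilon^2(1+L'^2+2\cJ)$. Choose $\epsilon$ with $4C\epsilon^2\le1/2$.
\end{proof}

\section{Comparison Estimate}\label{S4}

The following estimate for linear systems is the main tool of the paper. None of its coefficients is assumed small.

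\begin{lemma}\label{linear}
Let $M\ge1$ and $p\ge p_0(M)$. Suppose that $(P^i,Q^i)\in S^k\times H^k$ for all $k$, and that
$$-dP^i=(\Gamma^i\cdot Q^{ii}+c+R^i)\,ds-\sum_jQ^{ij}dW^j,\qquad i\le N,$$
$$|c|\le\kappa\,\wh Q,\qquad|R^i|\le M(|P^i|+\wh P)+(b^i+\wh b)\,\wh Q+\rho^i .$$
Here $\Gamma^i$, $\kappa$ and $b^i$ have $\cZ$-norm at most $M$, the processes $\kappa,b^i,\rho^i$ are nonnegative, and $b^1,\dots,b^N$ are independent. Then there are $C$ and $N_0$, depending only on $(M,p,T)$, such that for $N\ge N_0$,
$$
\max_i\big(\|P^i\|_{S^p}+\|Q^i\|_{H^p}\big)\le C\max_i\Big\||P^i_T|+\int_0^T\rho^i\,ds\Big\|_p+\frac CN\|\wh Q\|_{H^{2p}} .
$$
\end{lemma}

\begin{proof}
Fix $\delta\in(0,1)$ and a partition as in (F5) for the family $b$. For one of its intervals $I=[t_1,t_2]$, put $x=[Q]_{H^p(I)}$ and $y=[P]_{S^p(I)}$. Recall that $x$ involves only the diagonal of $Q$. In Steps 1 and 2, $C$ does not depend on $\delta$.

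\emph{Step 1. The common term.} Let $(V,U)$ solve $-dV=c\,ds-\sum_jU^jdW^j$ on $I$, with $V_{t_2}=0$. By Lemma \ref{scalar} and (F2),
$$\|V\|_{S^p(I)}+\|U\|_{H^p(I)}\le Cx,$$
where $U$ denotes the whole vector $(U^j)_j$. Since $p\ge2$,
\begin{equation}\label{share}
\frac1N\sum_i\E\Big(\int_I|U^i|^2ds\Big)^{p/2}\le\frac1N\,\E\Big(\int_I\sum_i|U^i|^2ds\Big)^{p/2}\le\frac{Cx^p}N .
\end{equation}
The pair $(P^i-V,Q^i-U)$ has generator $\Gamma^i\cdot(Q^{ii}-U^i)+\Gamma^i\cdot U^i+R^i$. Hence Lemma \ref{scalar} and (F2) give
$$\|P^i-V\|_{S^p(I)}+\|Q^i-U\|_{H^p(I)}\le C\Big(\|P^i_{t_2}\|_p+\|U^i\|_{H^p(I)}+\Big\|\int_I|R^i|ds\Big\|_p\Big).$$
Average the $p$-th powers over $i$ and use \eqref{share}. With $\Lambda=[\int_I|R|ds]_{L^p}$, we obtain
\begin{equation}\label{xy}
x\le C\big([P_{t_2}]_{L^p}+N^{-1/p}x+\Lambda\big),\qquad y\le C\big([P_{t_2}]_{L^p}+x+\Lambda\big).
\end{equation}

\emph{Step 2. The individual terms.} Put
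$$\Xi=\frac1N\sum_i\Big(\int_I|b^i|^2ds\Big)^{p/2},\qquad\Theta=\Big(\int_I\wh Q^{\,2}ds\Big)^{p/2}.$$
The Cauchy--Schwarz and Jensen inequalities give
$$\Big[\int_I(b+\wh b)\,\wh Q\,ds\Big]_{L^p}^p\le2^p\,\E[\Xi\Theta].$$
Since $\E\Xi\le\delta^p$, we have $\Xi\le2\delta^p+C_\delta|\Xi-\E\Xi|^{2p}$. The summands of $\Xi$ are independent, and (F1) bounds all their moments. So the Marcinkiewicz--Zygmund inequality gives $\|\Xi-\E\Xi\|_{4p}\le CN^{-1/2}$. Therefore
$$\E[\Xi\Theta]\le2\delta^px^p+C_\delta N^{-p}\|\wh Q\|^p_{H^{2p}},$$
and consequently
\begin{equation}\label{Lam}
\Lambda\le C\delta(x+y)+e,\qquad e=\max_i\Big\|\int_0^T\rho^ids\Big\|_p+C_\delta N^{-1}\|\wh Q\|_{H^{2p}} .
\end{equation}

\emph{Step 3. Conclusion.} Insert \eqref{Lam} into \eqref{xy}. For small $\delta$, the second inequality gives $y\le C([P_{t_2}]_{L^p}+x+e)$. Substitute this into the first, and choose $\delta$ small and $N$ large. Then
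$$x+y\le C([P_{t_2}]_{L^p}+e).$$
The number of intervals is bounded, so backward iteration gives
$$\|\wh P\|_{S^p}+\|\wh Q\|_{H^p}\le C([P_T]_{L^p}+e).$$
Finally, write $R^i=a^iP^i+\tilde R^i$, with $|a^i|\le M$ and $|\tilde R^i|\le M\wh P+(b^i+\wh b)\wh Q+\rho^i$. Apply Lemma \ref{scalar} to each $P^i$ on $[0,T]$, and bound $\|\int(|c|+|\tilde R^i|)ds\|_p$ by (F2).
\end{proof}

For $u,\bar u\in\cX$, define
$$\cR_p(u,\bar u)=\max_i\Big(\sup_t\|Y^i_t-\bar Y^i_t\|_p+\|Z^i-\bar Z^i\|_{H^p}\Big).$$
This involves the full rows $Z^i$, including the off-diagonal entries.

\begin{proposition}[Comparison with independent particles]\label{comp}
Consider any population and $\theta\in[0,1]$. Let $u=\cS(\theta G(u))$, and let $\bar u=\cS\phi$ be decoupled, with $\|u\|,\|\bar u\|\le M$. Put
$$\Phi^i_t=\int_0^t\big(\theta G^i(\bar u)-\phi^i\big)ds,\qquad\e=\max_i\sup_t\|\Phi^i_t\|_p .$$
There is $p_1=p_1(K,M,T)$ such that, for $p\ge p_1$ and $N\ge N_0$,
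$$C^{-1}\e\le\cR_p(u,\bar u)\le C(\e+N^{-1}).$$
The constants $C$ and $N_0$ depend only on $(K,M,T,p)$. The same holds if the supremum over $t$ is placed inside the $L^p$ norm in both $\e$ and $\cR_p$.
\end{proposition}

\begin{proof}
Put $P^i=Y^i-\bar Y^i+\Phi^i$ and $Q=Z-\bar Z$. Then $P^i_T=\Phi^i_T$ and
\begin{equation}\label{Peq}
-dP^i=\theta\big(G^i(u)-G^i(\bar u)\big)ds-\sum_jQ^{ij}dW^j .
\end{equation}
Apply Lemma \ref{dec} with $u'=\bar u$. The hypotheses of Lemma \ref{linear} hold with the independent processes $b^i=C(1+|\bar Z^{ii}|)$ and with $\rho^i=C(|\Phi^i|+\wh\Phi)$. Also $\|\wh Q\|_{H^{2p}}\le C$ by (F1). Hence
$$\max_i\big(\|P^i\|_{S^p}+\|Q^i\|_{H^p}\big)\le C(\e+N^{-1}),$$
which gives both upper bounds.

Conversely, integrating \eqref{Peq} from $0$ to $t$ gives
$$\Phi^i_t=(Y^i_0-\bar Y^i_0)-(Y^i_t-\bar Y^i_t)-\theta\int_0^t\big(G^i(u)-G^i(\bar u)\big)ds+\sum_j\int_0^tQ^{ij}dW^j .$$
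Lemma \ref{dec}, (F2) and the Burkholder--Davis--Gundy inequality give the lower bounds.
\end{proof}

\section{Particle systems}\label{S5}

\subsection{Convergence and its rate}

Suppose that \eqref{MF} has a solution $(\bar Y,\bar Z)$. Let $\bar u$ be the decoupled family formed by its copies $(\bar Y^i,\bar Z^{ii})$ driven by $W^i$. Let $\tilde\nu,\tilde\mu$ be their empirical measures, and $\bar\nu,\bar\mu$ their laws. The \emph{sampling error} is
$$
\e_N=\sup_t\Big\|\int_0^t\Big(g^1(s,\bar Y^1_s,\bar Z^{11}_s,\tilde\nu_s,\tilde\mu_s)-g^1(s,\bar Y^1_s,\bar Z^{11}_s,\bar\nu_s,\bar\mu_s)\Big)ds\Big\|_p .
$$

\begin{theorem}\label{rate}
Let Assumption \ref{A1} hold. Suppose that \eqref{MF} has a solution of norm at most $M$, and let $p\ge p_1(K,M,T)$. Then $\e_N\to0$. Moreover, for $N\ge N_0$, every solution $u$ of \eqref{PS} with $\|u\|\le M$ satisfies
$$C^{-1}\e_N\le\cR_p(u,\bar u)\le C(\e_N+N^{-1}),$$
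where $C$ and $N_0$ depend only on $(K,M,T,p)$.
\end{theorem}

\begin{proof}
The inequalities are Proposition \ref{comp}. By Assumption \ref{A1}(ii) and (F2),
$$\e_N\le C\|\cW_2(\tilde\nu,\bar\nu)+\cW_2(\tilde\mu,\bar\mu)\|_{H^p}.$$
For almost every $s$, the law of large numbers gives $\E\cW_2(\tilde\mu_s,\bar\mu_s)^2\to0$, and this quantity is at most $4\E|\bar Z_s|^2$. The same applies to $\tilde\nu$. So the distances tend to zero in $H^2$. By (F1) they are bounded in every $H^k$, and hence they tend to zero in $H^p$.
\end{proof}

\begin{corollary}\label{rates}
In Theorem \ref{rate}, suppose that $g=g_1+\int\psi(t,z')\mu(dz')$, with $|\psi(t,z)|\le K(1+|z|^2)$ and
$$|g_1(t,\omega,y,z,\nu,\mu)-g_1(t,\omega,y,z,\nu',\mu')|\le KD(\nu,\nu')+K(1+|z|+|\mu|+|\mu'|)D(\mu,\mu').$$
Then $\cR_p(u,\bar u)\le Cr_N$ in the following cases.
\begin{enumerate}[\rm(i)]
\item If $D(\mu,\mu')=|\int\varphi\,d(\mu-\mu')|$ with $\varphi$ Lipschitz and vector valued (one map for each measure argument), then $r_N=N^{-1/2}$.
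\item If $D=\cW_1$, then $r_N=N^{-1/d}$ for $d\ge3$. For $d\le2$ one can take $r_N=N^{-a}$ with any $a<1/2$.
\item If $D=\cW_2$ and $\bar Z$ is bounded, then $r_N$ is $N^{-1/4}$ for $d\le3$, $N^{-1/4}\sqrt{\log N}$ for $d=4$, and $N^{-1/d}$ for $d\ge5$.
\end{enumerate}
\end{corollary}

\begin{proof}
The term $\psi$ contributes a centered average of independent variables with moments of all orders, which is $O(N^{-1/2})$. By (F2), it remains to bound $\|D(\tilde\mu,\bar\mu)\|_{H^p}$. The term $D(\tilde\nu,\bar\nu)$ is treated in the same way, in dimension one. For (i), use the Marcinkiewicz--Zygmund inequality in the Hilbert space $L^2(ds)$.

For (ii), put $X=\|\cW_1(\tilde\mu,\bar\mu)\|_{L^2(ds)}$. Replacing particle $j$ by a copy $\bar Z'$ changes $X$ by at most $N^{-1}\|\bar Z^{jj}-\bar Z'\|_{L^2(ds)}$. Burkholder's inequality therefore gives $\|X-\E X\|_p\le CN^{-1/2}$. Likewise, $\operatorname{Var}\cW_1(\tilde\mu_s,\bar\mu_s)\le CN^{-1}|\bar\mu_s|^2$. Fournier and Guillin \cite[Theorem 1]{FG} give $\E\cW_1(\tilde\mu_s,\bar\mu_s)\le Cr_N|\bar\mu_s|$, using moments of order $2$ if $d\ge3$ and of order slightly below $2$ otherwise. Since $\int|\bar\mu_s|^2ds\le M^2$, we get $\E X\le Cr_N$.

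For (iii), integrating the concentration bounds of \cite[Theorem 2]{FG} gives $\|\cW_2(\tilde\mu_s,\bar\mu_s)\|_p\le Cr_N$, uniformly over laws supported in a fixed ball.
\end{proof}

\begin{remark}
The rate in (i) is optimal. For $d=1$ and $g=\int z'\mu(dz')$, we have $\e_N\ge cN^{-1/2}$ whenever $\int_0^T\bar Z_sds$ is not deterministic.

Theorem \ref{rate} applies in the setting of the open problem in \cite{HHTW}. There $g$ is Lipschitz in $\mu$, and the required bounds come from \cite[Theorem 3.5 and Proposition 5.1]{HHTW} and (F4). The Lipschitz constant in $z$ may there depend on $|y|$ and $|\nu|$. This dependence is removed by projecting $y$ and $\nu$ onto an interval containing the values of the solutions.
\end{remark}

\subsection{Existence and uniqueness}

We first show that the Hartree system always approximates the particle system. This holds uniformly in the population, although $\e_N$ has no uniform bound tending to zero.

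\begin{lemma}\label{hartree}
For each $M$ there is a sequence $\epsilon_N\to0$, depending only on $(K,M,T)$, with the following property. For any population and $\theta\in[0,1]$, if $u=\cS(\theta G(u))$ and the Hartree solution $\bar u=\cS(\theta\bar G(\bar u))$ have norm at most $M$, then $\cR_2(u,\bar u)\le\epsilon_N$.
\end{lemma}

\begin{proof}
By Proposition \ref{comp}, it suffices to bound $\Phi^i_t=\theta\int_0^t(G^i(\bar u)-\bar G^i(\bar u))ds$ in $L^p$. Its moments are all bounded, by (F1). So it is enough to prove $\|\Phi^i_t\|_2\le CN^{-1/12}$.

Replace particle $i$ in the empirical measures of $G^i(\bar u)$ by an independent copy. This costs $O(N^{-1/2})$ in $L^2$. Then condition on particle $i$. What remains is $F(\zeta)-\E F(\zeta)$, where $\zeta^1,\dots,\zeta^N$ are independent elements of $L^2(ds;\R^{1+d})$ whose norms have bounded moments of all orders. With $\|\zeta\|_N^2=\frac1N\sum_j\|\zeta^j\|^2$ and $L=1+\|\bar Z^{ii}\|_{L^2(ds)}$, Assumption \ref{A1}(ii) gives
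$$|F(\zeta)-F(\zeta')|\le C(L+\|\zeta\|_N+\|\zeta'\|_N)\|\zeta-\zeta'\|_N .$$

Let $\Lambda=N^{1/12}$. Replacing each $\zeta^j$ by $\zeta^j\mathbf 1_{\{\|\zeta^j\|\le\Lambda\}}$ costs at most $CL/\Lambda$ in $L^2$. On the product of the balls of radius $\Lambda$,
$$|F(\zeta)-F(\zeta')|\le H\sqrt{\mathsf d(\zeta,\zeta')},\qquad H=CL\Lambda^2,$$
where $\mathsf d$ is the fraction of indices at which $\zeta$ and $\zeta'$ differ. On this product, define
$$F^\sharp(\zeta)=\inf_{\zeta'}\big\{F(\zeta')+HN^{1/4}\mathsf d(\zeta,\zeta')\big\}.$$
This is a finite minimum, over sets of changed indices, of upper semicontinuous functions, so it is Borel. It satisfies $F-HN^{-1/4}\le F^\sharp\le F$. Changing one coordinate changes it by at most $HN^{-3/4}$, so the Efron--Stein inequality gives $\operatorname{Var}F^\sharp\le H^2N^{-1/2}$. Altogether,
$$\|F(\zeta)-\E F(\zeta)\|_2\le CL(\Lambda^{-1}+\Lambda^2N^{-1/4})\le CLN^{-1/12}.$$
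Since $\E L^2\le C$, the proof is complete.
\end{proof}

Call $u\in\cX$ \emph{$(M,\epsilon)$-chaotic} if $\|u\|\le M$ and the following holds for every $t$ and almost every $\bo$. On the space shifted at $(t,\bo)$, there are independent processes $\bar Z^1,\dots,\bar Z^N$ with $\|\bar Z^i\|_\cZ\le M$ and $\|Z^{ii}-\bar Z^i\|_{H^2}\le\epsilon$. An element within distance $r$ of an $(M,\epsilon)$-chaotic element is $(M+r,\epsilon+r)$-chaotic.

\begin{lemma}\label{stable}
For each $M$ there are $\epsilon_*>0$, $L$ and $N_0$, depending only on $(K,M,T)$, such that \eqref{stab} holds whenever $N\ge N_0$, $\|u\|\le M$, and $u'$ is $(M,\epsilon_*)$-chaotic.
\end{lemma}

\begin{proof}
Let $(P,Q)=u-u'$, and suppose that $u'$ is $(M,\epsilon)$-chaotic. Work on the space shifted at $(t,\bo)$, and put $\chi^i=|Z'^{ii}-\bar Z^i|$. By Lemma \ref{dec}, the hypotheses of Lemma \ref{linear} hold with $P^i_T=0$ and
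$$b^i=C(1+|\bar Z^i|),\qquad\rho^i=|\phi^i-\phi'^i|+C(\chi^i+\wh\chi)\,\wh Q .$$
Fix an admissible $p=p(K,M,T)$. By (F1) and interpolation,
$$\|\chi^i\|_{H^{2p}}\le C\epsilon^{1/(2p)},\qquad\|\wh Q\|_{H^{2p}}\le C\|u-u'\| .$$
Hence Lemma \ref{linear} gives, for almost every $\bo$,
$$|P^i_t|+\Big(\E_t\int_t^T|Q^i|^2ds\Big)^{1/2}\le C\|\phi-\phi'\|_*+C\big(\epsilon^{1/(2p)}+N^{-1}\big)\|u-u'\| .$$
Take the supremum over $i$ and $t$ and the essential supremum over $\bo$. For small $\epsilon$ and large $N$, the last term is absorbed.
\end{proof}

\begin{theorem}\label{crit}
Under Assumption \ref{A1}, the following are equivalent.
\begin{enumerate}
\item[\rm(P)] There are $M$ and $N_1$ such that, for $N\ge N_1$ and $\theta\in[0,1]$, the system \eqref{PS} with generator $\theta g$ has a solution of norm at most $M$.
\item[\rm(H)] There are $J$ and $N_1$ such that, for $N\ge N_1$, $\theta\in[0,1]$, $t\in[0,T)$ and almost every $\bo$, the Hartree system shifted at $(t,\bo)$ has a solution of energy at most $J$.
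\end{enumerate}
If they hold, then \eqref{MF} has a unique solution. Moreover, for every $M'\ge M$ and all $N\ge N_0(M')$, the system \eqref{PS} has exactly one solution of norm at most $M'$.
\end{theorem}

\begin{proof}
\emph{Step 1. {\rm(H)} implies {\rm(P)}.} By Proposition \ref{local}(ii), the Hartree solutions in (H) have norm at most some $M_0\ge K$. Put $M=M_0+2$.

Let $u$ be any solution with generator $\theta g$ and $\|u\|\le M$. Apply Lemma \ref{hartree} to its shifts. For every $t$, almost surely,
$$|Y^i_t|\vee\Big(\E_t\int_t^T|Z^i|^2ds\Big)^{1/2}\le M_0+\epsilon_N .$$
The Hartree solutions also supply the independent processes in the definition of a chaotic element. So, for large $N$, the bound improves itself:
\begin{equation}\label{improve}
\|u\|\le M\quad\Longrightarrow\quad u\text{ is }(M_0+1,\epsilon_N)\text{-chaotic}.
\end{equation}
Take $\epsilon_*$ from Lemma \ref{stable} for this $M$, and put $r=\min(1,\epsilon_*/2)$. Let $N$ be so large that $\epsilon_N\le r$. Every element of the ball of radius $r$ about $u$ is then $(M,\epsilon_*)$-chaotic.

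Lemmas \ref{dec}, \ref{stable} and \ref{cont} now give a step $\tau>0$, independent of $\theta$, such that a solution of norm at most $M$ exists for every parameter within $\tau$ of $\theta$. At $\theta=0$ the solution $\cS0$ has norm at most $K$. Finitely many steps prove (P).

\emph{Step 2. Uniqueness.} By \eqref{improve}, the solution just constructed is $(M',\epsilon_*(M'))$-chaotic for each $M'\ge M_0+1$ and all large $N$. Lemma \ref{stable} with $\phi=\phi'=0$ shows that it is the only solution of norm at most $M'$.

\emph{Step 3. {\rm(P)} implies {\rm(H)}.} Put $J=(M+1)^2$. Let $M_1\ge M\vee K$ be a norm bound for energy $J$, from Proposition \ref{local}(ii). Let $\tau$ be the step for $M_1$ in Proposition \ref{local}(iii). Fix $t$ and $\theta$, and put $\theta_k=k\tau\wedge\theta$.

For almost every $\bo$, the finitely many particle solutions with parameters $\theta_k$ shift to solutions of norm at most $M$. Suppose that the shifted Hartree system has a solution of norm at most $M_1$ for $\theta_k$, as it does for $k=0$. Then it has one of norm at most $M_1+1$ for $\theta_{k+1}$. By Lemma \ref{hartree}, the energy of this solution is at most $(M+\epsilon_N)^2\le J$ for large $N$. So its norm is at most $M_1$, and induction proves (H).

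\emph{Step 4. The limit equation.} Run the induction of Step 3 for \eqref{MF}. At each step, use Theorem \ref{rate} with $N\to\infty$ in place of Lemma \ref{hartree}, to see that the energy is at most $M^2$. Uniqueness is Proposition \ref{local}(i).
\end{proof}

Proposition \ref{global} and Theorems \ref{rate} and \ref{crit} together give the following unconditional result.

\begin{theorem}\label{main}
Under Assumptions \ref{A1} and \ref{A2}, the mean-field BSDE \eqref{MF} has a unique solution. There is $M$ such that, for all large $N$, the particle system \eqref{PS} has a solution $u^N$ with $\|u^N\|\le M$. For each $M'\ge M$ and $N\ge N_0(M')$, it is the only solution of norm at most $M'$. For all large $p$,
$$C^{-1}\e_N\le\cR_p(u^N,\bar u)\le C(\e_N+N^{-1}),\qquad\e_N\to0,$$
and the rates of Corollary \ref{rates} apply under the hypotheses stated there.
\end{theorem}

\subsection{Two counterexamples}

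The first example shows that the assumptions of \cite{HHTW} alone give no rate.

\begin{example}\label{slow}
Let $d=1$ and $g=h(\mu)=\min(|\mu|,1)$. For every positive sequence $r_N\to0$, there is a bounded $\eta$ such that
$$\limsup_N\cR_p(u^N,\bar u)/r_N=\infty .$$

Take consecutive intervals $I_k$ of length $\ell_k=2^{-k}T$, and increasing integers $N_k$ with $r_{N_k}\le\ell_k/k$. Put $L_k^2=2N_k$. Split $I_k$ into an even number of equal cells, each of length at most $T/L_k^2$. On odd cells let $H=0$. On each even cell let $H=L_k\mathbf 1_A$, where $A$ has probability $L_k^{-2}$ and depends only on the increment of $W$ over the preceding cell. Let $\tau$ be the first time at which $|\int H\,dW|$ reaches $2\sqrt T$, and put $\eta=\int_0^{\tau\wedge T}H\,dW$. Then $\eta$ is bounded and $\bar Z=H\mathbf 1_{[0,\tau]}$.

Let $s$ lie in an even cell of $I_k$. Conditionally on its event $A$, the process $\int H\,dW$ is a martingale on $[0,s]$ with second moment at most $2T$. Doob's inequality gives $|\bar\mu_s|^2=\PP(\tau\ge s\mid A)\ge1/2$. On the other hand, for $N=N_k$ we have $\E h(\tilde\mu_s)\le N_kL_k^{-2}=1/2$. At all times, Jensen's inequality gives $\E h(\tilde\mu_s)\le h(\bar\mu_s)$. Hence
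$$\e_{N_k}\ge\int_0^T\big(h(\bar\mu_s)-\E h(\tilde\mu_s)\big)ds\ge\frac{\ell_k}2\Big(\frac1{\sqrt2}-\frac12\Big)\ge\frac{k\,r_{N_k}}{10}.$$
The lower bound in Theorem \ref{main} proves the claim.
\end{example}

The second example shows that rare configurations of the particles matter.

\begin{example}\label{rare}
There are data satisfying Assumption \ref{A1} for which \eqref{MF} is uniquely solvable for every generator $\theta g$, $0\le\theta\le1$, while no sequence of solutions of \eqref{PS} with $N\to\infty$ is bounded in norm.

Let $d=1$ and $T=2$. From the path of $W$ on $[0,1]$, construct an integer $\kappa\ge0$ and an independent variable $\xi$, uniform on $(-1,1)$. Require that $\PP(\kappa\ge1)=1/60$ and $\PP(\kappa=k)>0$ for every $k$. On $\{\kappa=0\}$ let $X=0$. Otherwise let $X_1=\xi$ and
$$dX_t=\sqrt\kappa\,(1-X_t^2)\,dW_t-2\kappa X_t(1-X_t^2)\,dt,\qquad1\le t\le2 .$$
Given $\kappa\ge1$, this diffusion has generator $\frac\kappa2\partial_x((1-x^2)^2\partial_x)$, so it stays uniformly distributed on $(-1,1)$. Define
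$$\eta=X_2,\qquad g=\sqrt{15/2}\;X_t\,z\,|\mu|\,\mathbf 1_{\{t\ge1\}} .$$

Any solution of \eqref{MF} with generator $\theta g$ satisfies $|Y|\le1$, by Girsanov's theorem, and vanishes on $[1,2]\times\{\kappa=0\}$. Put $J=\E\int_1^2Z^2ds$. It\^o's formula gives $\E_1\int_1^2Z^2ds\le2+30J$. Thus $J\le(2+30J)/60$, which bounds $J$. The energy on $[0,1]$ is at most $1$. Proposition \ref{local} now gives unique solvability.

Next, suppose that \eqref{PS} has solutions of norm at most $M$ for infinitely many $N$. Fix $k\ge1$, and condition on the event that $\kappa=k$ for all $N$ particles. This event has positive probability. On $[1,2]$ we obtain an identically distributed population, and the conditioned solutions still have norm at most $M$. Since $\E(1-\xi^2)^2=8/15$, its mean-field equation has the solution
$$\bar Y=X,\qquad\bar Z=\sqrt k\,(1-X^2),\qquad|\bar\mu_t|^2=8k/15 .$$
The proof of Theorem \ref{rate} applies to this population. Letting $N\to\infty$ gives $8k/15\le M^2$, which is false for large $k$.
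\end{example}

\section{Concluding Remark}\label{S6}

Under Assumption \ref{A1}, uniform solvability of the quadratic particle system for large $N$ reduces to an energy bound for decoupled scalar equations, and its convergence rate reduces to a question about independent samples. Several problems are not settled here. Uniqueness is proved in each fixed ball for large $N$, so solutions whose norm grows with $N$ are not excluded. With a common noise the limit equation is itself a coupled quadratic system, and Proposition \ref{local} does not apply to it. Generators that depend on the off-diagonal entries $Z^{ij}$ would need an extension of Step 1 in Lemma \ref{linear}. Finally, we have not addressed the other problem raised in \cite{HHTW}, on viscosity solutions of the associated nonlocal PDE when $g$ depends on the law of $Z$.

\end{document}
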